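\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\Amp}{\textup{\textsc{Amplify}}}

\title{A Short Proof of Deterministic Near-Linear Time\\ Minimum Cut in Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karger's randomized algorithm of 1996 computes a minimum cut of a weighted graph
with $m$ edges in $\tO(m)$ time. In 2024, Henzinger, Li, Rao and Wang proved that
$\tO(m)$ time is also achievable deterministically. This paper gives a much
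shorter proof of their theorem. The only external result it needs is Karger's
deterministic routine for cuts that contain at most two edges of a given
spanning tree.

The technique is to round the edge weights to integers gradually. Each iteration
uses the weight that is already integral to organize the rest, and then rounds a
constant fraction of the rest. No edge loses more than half of its weight in an
iteration, so only cuts within a constant factor of the minimum need attention.
An elementary random-walk argument describes those cuts by a near-linear number
of explicit edge sets. The proof uses no flows, uncrossing, contraction hierarchy
or splitting-off.
\end{abstract}

\section{Introduction}

A minimum cut of an undirected weighted graph with $n$ vertices and $m$ edges is
a division of the vertices into two nonempty sides with the least total weight
between them. For a long time the best deterministic running time was $\tO(mn)$,
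attained for instance by Nagamochi and Ibaraki~\cite{NI92}.

With randomization, Karger~\cite{Kar00} reached $O(m\log^3 n)$. He samples a
\emph{skeleton}: an unweighted graph of small edge connectivity in which the
minimum cut of the input is still nearly minimum. He then packs spanning trees
in the skeleton. One of the trees has at most two edges in the minimum cut, and a
dynamic program recovers the cut from that tree. Randomness is essential only for
the skeleton.

Kawarabayashi and Thorup~\cite{KT19} obtained deterministic near-linear time for
simple unweighted graphs, and Henzinger, Rao and Wang~\cite{HRW20} improved their
bound. For weighted graphs, Li and Panigrahi~\cite{LP20} gave a deterministic
reduction to maximum flow, and Li~\cite{Li21} built a skeleton in $m^{1+o(1)}$
time from expander decompositions. Henzinger, Li, Rao and Wang~\cite{HLRW24} then
proved the following.

\begin{theorem}\label{thm:main}
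A minimum cut of an undirected graph with $m$ edges and nonnegative edge weights
can be computed deterministically in $\tO(m)$ time.
\end{theorem}

Theirs is, to our knowledge, the only previous proof. It finds a first clustering
by a weighted push-relabel method with excess scaling. Two further decompositions,
one of them built on approximate isolating cuts, refine the clusters until
near-minimum cuts can be uncrossed with them at a loss of $1+o(1/\log n)$. The
clusters are contracted and the process repeats. From the resulting hierarchy two
sparsifiers are built, and their union becomes a skeleton after its Steiner
vertices are split off.

This paper proves Theorem~\ref{thm:main} with one loop and three elementary
lemmas, all proved below. The aim is simplicity: the power of $\log m$ in the
running time is large, and we have not tried to reduce it. The cut-preserving
clustering theorem of~\cite{HLRW24} is not needed here and is not reproved.

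\subsection{Techniques and related work}

Scale the weights so that the minimum cut is a large polylogarithm. Building a
skeleton then means rounding the weights to integers. Li~\cite{Li21} showed how
to do this when every relevant cut is a short signed sum of sets from an explicit
family of near-linear total size. One preserves the weight of each set in the
family by Raghavan's pessimistic estimators~\cite{Rag88}. In the basic case, one
side $Z$ of the cut has few vertices, and the cut is determined by the degrees of
the vertices in $Z$ and the weights between them. We use only this basic case.

To get there, we cover most of the weight by disjoint \emph{cores}, which every
light cut splits very unevenly. This is the notion of strength introduced by
Kawarabayashi and Thorup~\cite{KT19}. Also theirs are the plan of halving the
strength parameter repeatedly and the observation that a source whose mass spreads
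widely is rarely on the small side of a light cut. Flow versions, with batches of
sources and excess scaling, appear in~\cite{HRW20,HLRW24}. The statement of our
decomposition is close to the first decomposition of~\cite{HLRW24} and to its
refinement by Ding and Li~\cite{DL24}, but the proof is different. It finds
well-spread sources by binary search and runs every random walk on the whole
cluster. Nothing has to be local, so edge weights cause no difficulty.

The main question is what to do with the weight that the cores miss. Contracting
the cores and recursing can enlarge the minimum cut by a polylogarithmic factor at
each level, and the longest part of~\cite{HLRW24} is devoted to preventing this.
We never contract, and rely on two ideas instead.

\emph{The integral weight organizes the remainder.} We pack forests in the weight
that is already integral. Since the whole graph is well connected, the forests
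have few components when little fractional weight is left. Walking along a forest,
we group the ends of the edges into \emph{blocks} of roughly equal fractional
weight, and we look for cores in the graph of blocks. A light cut has few edges in
a typical forest, so it splits few blocks. We do not know which forests are
typical, so we round for all of them at once. Their number enters the error only
through its logarithm. Forests and blocks are rebuilt in every iteration, and the
errors of different iterations merely add.

\emph{Only half of an edge is rounded at a time.} A cut of more than twice the
minimum weight then cannot fall below the minimum in one iteration. If it becomes
light, the next iteration protects it like any other light cut. This removes the
need for the second sparsifier that~\cite{Li21,HLRW24} use to keep the remaining
cuts large.

Several smaller ingredients are borrowed. The packing is the usual
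multiplicative-weights packing~\cite{PST95,You95}, with one extra price for
fractional edges. Forests of heavy edges, cut into pieces of bounded volume, occur
in~\cite{HLRW24} as a way to choose flow sources. Treating a constant fraction of
the edges at a time is familiar from spectral sparsification~\cite{ST11}.

Other related work does not give Theorem~\ref{thm:main}. The short algorithms of
Saranurak~\cite{Sar21} and of El-Hayek, Henzinger and Zheng~\cite{EHZ26} are for
simple graphs, call an expander decomposition, and take $m^{1+o(1)}$ time. The
deterministic sparsifier of Li and Vaughn~\cite{LV26} takes
$m^{1+o(1)}+\tO(n^2)$ time. Lee~\cite{Lee26} constructs a weak skeleton
deterministically in the cut-query model, where computation is free.

\section{Preliminaries}

The input is $G=(V,E,w)$, and $\lambda$ is the weight of its minimum cut. We
delete loops and edges of weight zero. We may then assume that $G$ is connected
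and that $m$ exceeds a sufficiently large constant. The notation $\tO$ hides
powers of $\log m$. Arithmetic on input weights is counted at unit cost;
Appendix~\ref{app:numbers} accounts for the sizes of all numbers.

\paragraph{Weights and cuts.}
For a vector $y$ and a set $F$ of its coordinates, $y(F)$ is the sum of those
coordinates, and $\one_F$ is the indicator vector of $F$. For a vertex set $S$ in
a graph $A$, let $\partial_A S$ be the set of edges leaving $S$. The subscript is
omitted for $G$. A \emph{cut} is a set $\emptyset\ne S\subsetneq V$. For
$g\in\mathbb R_{\ge0}^E$, let $\lambda(g)$ be the minimum of $g(\partial S)$ over
all cuts.

\paragraph{Trees.}
The following result is also the last step of the algorithms
in~\cite{Li21,HLRW24}.

\begin{theorem}[Karger~\cite{Kar00}; see also~\cite{GMW20}]\label{thm:karger}
Given $G$ and a spanning tree $T$, a cut $S$ minimizing $w(\partial S)$ subject to
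$|T\cap\partial S|\le2$ can be found deterministically in $O(m\log^2n)$ time.
\end{theorem}

\paragraph{Parameters.}
We fix
\[
 r=\lceil 4\ln m\rceil,\qquad \eps=\frac1{4000\,r},\qquad
 \Lambda=\eps^{-48},\qquad \Delta=\eps^2\Lambda,\qquad
 q=\lceil 300\Lambda\ln(5\Lambda m+1)\rceil .
\]
Here $r$ bounds the number of iterations, $\Lambda$ is the scale of the minimum
cut, $\Delta$ is the capacity of a block, and $q$ is the number of forests. All
four are polylogarithmic integers.

\begin{definition}[\textbf{State}]
A \emph{state} is a pair $(h,u)$ consisting of an \emph{integral part}
$h\in\mathbb Z_{\ge0}^E$ and a \emph{fractional part} $u\in[0,1]^E$. It is
\emph{valid} if $\Lambda/2\le\lambda(h+u)\le3\Lambda$ and $h(e)\le5\Lambda$ for
every edge $e$.
\end{definition}

\section{Overview of the algorithm}\label{sec:overview}

This section states the three subroutines, gives the algorithm, and derives
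Theorem~\ref{thm:main}. All subroutines are deterministic. The first packs forests
in the integral part of a state and is proved in Section~\ref{sec:packing}.

\begin{lemma}[Forest packing]\label{lem:packing}
Let $(h,u)$ be a valid state and let $\kappa=\lambda(h+u)$. Without knowing
$\kappa$, one can compute in $\tO(m)$ time forests $F_1,\dots,F_q\subseteq E$ such
that
\begin{enumerate}
\item each graph $(V,F_i)$ has at most $1+22\,u(E)/\kappa$ components, and
\item every cut $S$ satisfies
 $\frac1q\sum_i|F_i\cap\partial S|\le 2.5\,h(\partial S)/\kappa$.
\end{enumerate}
\end{lemma}

The second discards a little weight so that, on the remaining edges, every light
cut is the boundary of a few vertices. It is proved in
Sections~\ref{sec:diffusion} and~\ref{sec:strength}.

\begin{lemma}[Core decomposition]\label{lem:decomp}
Let $A$ be a multigraph with $N$ vertices and edge weights $a\ge0$, in which the
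edges at each vertex, loops included, weigh at most $1$ in total. Let
$0<\beta\le10^{-3}$ and $c\ge1$. With $(N+|E(A)|)\,(c\beta^{-1}\log 2N)^{O(1)}$
arithmetic operations one can compute $E'\subseteq E(A)$ such that
\begin{enumerate}
\item $a(E(A)\setminus E')\le2\beta N$, and
\item for every $S\subseteq V(A)$ with $a(\partial_AS)\le c$ there is a set $Z$ of
 $O(c\beta^{-6}\log^3 2N)$ vertices with
 $\partial_AS\cap E'=\partial_AZ\cap E'$.
\end{enumerate}
\end{lemma}

The third is Raghavan's rounding method~\cite{Rag88}.
Section~\ref{sec:rounding} includes a proof in order to establish the running time.

\begin{lemma}[Rounding]\label{lem:rounding}
Let $p\in[0,1]^E$, let $\mathcal Q$ be a list of at most $J$ nonempty subsets of
$E$, where $J\ge1$, and let $\mu\ge\ln 4J$ satisfy $p(Q)\le\mu$ for all
$Q\in\mathcal Q$. In time near-linear in $m+J+\sum_Q|Q|$ one can compute
$x\in\{0,1\}^E$, vanishing wherever $p$ does, with
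$|x(Q)-p(Q)|\le2\sqrt{\mu\ln 4J}$ for all $Q\in\mathcal Q$.
\end{lemma}

\paragraph{Blocks.}
Fix a state $(h,u)$ and a forest $F\subseteq E$. Every edge $e\in E$ has two
\emph{ends}, one at each endpoint, and we give each end weight $u(e)\le1$. For each
component of $(V,F)$, list its vertices in depth-first preorder and replace each
vertex by the ends located at it. Divide this list greedily into consecutive
\emph{blocks} of weight at most $\Delta$. Every block but the last of its component
weighs at least $\Delta/2$.

The \emph{block graph} of $F$ has the blocks as vertices and $E$ as its edge set.
In it, $e$ joins the blocks that hold its two ends and has weight $u(e)/\Delta$.
This graph has at most $2m$ vertices and satisfies the hypothesis of
Lemma~\ref{lem:decomp}.

\paragraph{The algorithm.}
\begin{enumerate}
\item Let $\omega$ be the smallest edge weight in a maximum spanning tree of $G$.
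\item For each guess $\tilde\lambda\in\{\omega,2\omega,4\omega,\dots\}$ with
 $\tilde\lambda\le m\omega$:
 \begin{enumerate}
 \item\label{step:scale} Let $g_0(e)$ be
  $\min\{4\Lambda,\Lambda w(e)/\tilde\lambda\}$, rounded down to a multiple of
  $1/m$. Set $h\gets\lfloor g_0\rfloor$ and $u\gets g_0-h$.
 \item\label{step:loop} While $u(E)\ge\eps\Lambda$:
  \begin{enumerate}
  \item Compute $F_1,\dots,F_q$ by Lemma~\ref{lem:packing}, and build their block
   graphs $A_1,\dots,A_q$.
  \item Apply Lemma~\ref{lem:decomp} to each $A_i$ with $\beta=\eps/20$ and
   $c=5/\eps^2$, obtaining $E_i\subseteq E$.
  \item Let $E^*$ consist of the edges that lie in $E_i$ for at least $(1-\eps)q$
   indices $i$. Let $p=u/2$ on $E^*$ and $p=0$ elsewhere.
  \item For blocks $B,B'$ of $A_i$, possibly equal, let $Q_i(B)$ be the set of
   edges of $E_i$ with an end in $B$, and let $Q_i(B,B')$ be the set of edges of
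   $E_i$ joining $B$ and $B'$. Apply Lemma~\ref{lem:rounding} to $p$ and all
   nonempty sets of these two forms, over all $i$, obtaining $x$.
  \item Set $h\gets h+x$ and $u\gets u-p$.
  \end{enumerate}
 \item\label{step:final} Apply Lemma~\ref{lem:packing} once more. For each forest
  that is a spanning tree, find a cut by Theorem~\ref{thm:karger}, using the
  original weights $w$.
 \end{enumerate}
\item Among all cuts found, return one of least weight under $w$.
\end{enumerate}

We call $Q_i(B)$ and $Q_i(B,B')$ the \emph{test sets}. An edge lies in at most
three test sets for each $i$. So the nonempty test sets have total size at most
$J=3qm$, and they can be listed by sorting. It follows that an iteration of
Step~\ref{step:loop} on a valid state takes $\tO(m)$ time.

Let $k=\Theta(\eps^{-11})$ be an upper bound on $|Z|$ in Lemma~\ref{lem:decomp}
for our $\beta$ and $c$ and for $N\le2m$. Every test set has $p(Q)\le\Delta/2$, and
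we use Lemma~\ref{lem:rounding} with $\mu=\Delta=\eps^{-46}$. Since
$\ln4J=O(1/\eps)$, the error is $O(\eps^{-23.5})$, whereas
$\Delta/k^2=\Theta(\eps^{-24})$. As $m$ is large,
\begin{equation}\label{eq:test}
 |x(Q)-p(Q)|\le\frac{\Delta}{2k^2}\qquad\text{for every test set }Q .
\end{equation}

The next two lemmas describe one iteration that starts from a valid state $(h,u)$.
The fractional weight falls by a constant factor, and light cuts hardly change.

\begin{lemma}[Progress]\label{lem:progress}
$p(E)\ge u(E)/4$.
\end{lemma}
\begin{proof}
Since $u(E)\ge\eps\Lambda$, Lemma~\ref{lem:packing} bounds the number of components
of each forest by
\[
 1+44\,u(E)/\Lambda\le(1/\eps+44)\,u(E)/\Lambda\le u(E)/\Delta .
\]
The ends weigh $2u(E)$ in total, so at most $4u(E)/\Delta$ blocks are not last in
their component. Hence $A_i$ has at most $5u(E)/\Delta$ vertices, and
Lemma~\ref{lem:decomp} gives $u(E\setminus E_i)\le10\beta u(E)=\eps u(E)/2$. Sum
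this over $i$. Every edge outside $E^*$ is counted at least $\eps q$ times, so
$u(E\setminus E^*)\le u(E)/2$. Thus $p(E)=u(E^*)/2\ge u(E)/4$.
\end{proof}

\begin{lemma}[Light cuts are preserved]\label{lem:structure}
If a cut $S$ has $(h+u)(\partial S)\le4\Lambda$, then
$|x(\partial S)-p(\partial S)|\le100\,\eps\Lambda$.
\end{lemma}
\begin{proof}
Put $\xi=x-p$. Call $i$ \emph{good} if $|F_i\cap\partial S|\le20/\eps$. By
Lemma~\ref{lem:packing} the average of $|F_i\cap\partial S|$ is at most $20$, so all
but at most $\eps q$ indices are good. We first show that
\begin{equation}\label{eq:good}
 |\xi(\partial S\cap E_i)|\le81\,\eps\Lambda\qquad\text{for every good }i.
\end{equation}

Call a block of $A_i$ \emph{mixed} if it has ends on both sides of the cut. The
tree paths between vertices that are consecutive in preorder use each edge of $F_i$
at most twice in total. So the lists of ends change sides at most $40/\eps$ times,
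and at most $40/\eps$ blocks are mixed. Let $\hat S$ be the set of blocks all of
whose ends are located in $S$. An edge that touches no mixed block lies in
$\partial S$ if and only if it lies in $\partial_{A_i}\hat S$. In particular,
\[
 u(\partial_{A_i}\hat S)\le4\Lambda+40\Delta/\eps\le5\Lambda=c\Delta .
\]
Lemma~\ref{lem:decomp} therefore gives a set $Z$ of at most $k$ blocks with
$\partial_{A_i}\hat S\cap E_i=\partial_{A_i}Z\cap E_i$. We have
\[
 \xi(\partial_{A_i}Z\cap E_i)
 =\sum_{B\in Z}\xi(Q_i(B))-\sum_{(B,B')\in Z\times Z}\xi(Q_i(B,B')),
\]
because an edge with both ends in $Z$ occurs equally often in the two sums. There
are at most $2k^2$ terms, so $|\xi(\partial_{A_i}\hat S\cap E_i)|\le\Delta$
by~\eqref{eq:test}.

Passing from $\partial_{A_i}\hat S\cap E_i$ to $\partial S\cap E_i$ affects only
edges in $Q_i(B)$ with $B$ mixed. By~\eqref{eq:test}, the sum of $|\xi(e)|$ over
one such set is at most $x(Q_i(B))+p(Q_i(B))\le2\Delta$. Hence
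$|\xi(\partial S\cap E_i)|\le\Delta+80\Delta/\eps\le81\eps\Lambda$, which
is~\eqref{eq:good}.

Now let $\sigma(e)$ be the number of good $i$ with $e\in E_i$, divided by $q$.
Summing~\eqref{eq:good} over the good indices gives
$\bigl|\sum_{e\in\partial S}\sigma(e)\xi(e)\bigr|\le81\eps\Lambda$. The vectors $x$
and $p$ are nonnegative and supported on $E^*$, where $1-2\eps\le\sigma\le1$.
Therefore
\[
 (1-2\eps)\,x(\partial S)\le p(\partial S)+81\eps\Lambda
 \qquad\text{and}\qquad
 (1-2\eps)\,p(\partial S)\le x(\partial S)+81\eps\Lambda .
\]
Since $p(\partial S)\le2\Lambda$, we conclude that
$|\xi(\partial S)|\le85\eps\Lambda/(1-2\eps)\le100\eps\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every cut contains an edge of the maximum spanning tree, and the fundamental cut of
the lightest tree edge contains no heavier edge. So $\omega\le\lambda\le m\omega$,
and one of the $O(\log m)$ guesses satisfies
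$\tilde\lambda\le\lambda\le2\tilde\lambda$. We show that this guess finds a minimum
cut in $\tO(m)$ time. Any guess is abandoned if it exceeds that time bound or a
step cannot be carried out. The other guesses are then harmless, since they can
only contribute cuts of $G$.

Fix a minimum cut $S^*$. Put
$\lambda^*=\Lambda\lambda/\tilde\lambda\in[\Lambda,2\Lambda]$ and
$\gamma=100\eps\Lambda$, so that $\gamma\ge1$ and $(r+1)\gamma\le0.05\Lambda$. Let
$g_j$ be the vector $h+u$ after $j\le r$ iterations. We claim that
\begin{equation}\label{eq:invariant}
 \lambda^*-(j+1)\gamma\;\le\;\lambda(g_j)\;\le\;g_j(\partial S^*)
 \;\le\;\lambda^*+(j+1)\gamma .
\end{equation}
For $j=0$, capping at $4\Lambda$ takes no cut below $\lambda^*$, and rounding down
costs each cut at most $1$.

Suppose that~\eqref{eq:invariant} holds for $j$. Then the state is valid, since
also $h(e)\le4\Lambda+j\le5\Lambda$. The next iteration sets $g_{j+1}=g_j+x-p$. A
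cut with $g_j(\partial S)\le4\Lambda$, such as $S^*$, changes by at most $\gamma$
by Lemma~\ref{lem:structure}. Every other cut has
$g_{j+1}(\partial S)\ge g_j(\partial S)/2>2\Lambda\ge\lambda^*$, because
$p\le g_j/2$ on every edge. This proves~\eqref{eq:invariant} for $j+1$.

By Lemma~\ref{lem:progress}, after $j$ iterations $u(E)\le(3/4)^jm$. Since
$(3/4)^rm\le1<\eps\Lambda$, the loop ends within $r$ iterations, in a valid state
with $u(E)<\eps\Lambda$. Each forest of Step~\ref{step:final} has at most
$1+44\eps<2$ components, so it is a spanning tree. By Lemma~\ref{lem:packing}
and~\eqref{eq:invariant},
\[
 \frac1q\sum_i|F_i\cap\partial S^*|
 \le2.5\cdot\frac{1.05\,\lambda^*}{0.95\,\lambda^*}<3 .
\]
Some tree thus has at most two edges in $\partial S^*$, and for that tree
Theorem~\ref{thm:karger} returns a minimum cut of $G$. The at most $r$ iterations
and the $q$ calls to Theorem~\ref{thm:karger} take $\tO(m)$ time.
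\end{proof}

\section{Diffusion}\label{sec:diffusion}

This section and the next prove Lemma~\ref{lem:decomp}. With $A,a,N,\beta,c$ as in
its statement, put
\[
 \ell=\lceil\log_2N\rceil+1,\qquad \delta=\beta/\ell,\qquad
 t=\lceil\beta^{-2}\delta^{-3}\rceil,\qquad \tau=27t/\beta .
\]
Fix a nonempty set $C\subseteq V(A)$, called a \emph{cluster}, and let $\nu=|C|$.
We write $\partial_C$ for boundaries in the induced graph $A[C]$. Let $L$ be the
Laplacian of $A[C]$, so that
$y^TLz=\sum_{e=vv'}a(e)(y(v)-y(v'))(z(v)-z(v'))$. Define
\[
 P=I-L\qquad\text{and}\qquad M=\frac1t\sum_{i=0}^{t-1}P^i .
\]
Degrees are at most $1$, so $P$ and $M$ are symmetric and nonnegative, with all row
sums equal to $1$. Multiplying a vector by $M$ takes $t$ passes over $A[C]$.

Think of $M\one_R$ as the result of placing unit mass on each \emph{source} in $R$
and letting it diffuse. For nonempty $R\subseteq C$, let
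\[
 f_R=\frac{\nu}{|R|}\,M\one_R .
\]
This vector has average $1$. If $R$ is partitioned into nonempty parts, then $f_R$
is a convex combination of the vectors of the parts. We need two standard facts:
little mass crosses a light cut, and every range of values of $f_R$ contains a
level with a light boundary.

\begin{lemma}[Leakage]\label{lem:leak}
For all $R,S\subseteq C$, we have
$\bigl|(M\one_R)(S)-|R\cap S|\bigr|\le t\,a(\partial_CS)$.
\end{lemma}
\begin{proof}
The entries of $y_i=P^i\one_R$ lie in $[0,1]$. Hence
$|y_i(S)-y_{i+1}(S)|=|\one_S^TLy_i|\le a(\partial_CS)$. Now use
$y_0(S)=|R\cap S|$ and average over $i<t$.
\end{proof}

\begin{lemma}[Sweep]\label{lem:sweep}
For nonempty $R\subseteq C$ and any real $\alpha$, sorting the entries of $f_R$ and
scanning the edges finds a set $X$ with
$\{f_R\ge\alpha\}\subseteq X\subseteq\{f_R\ge\alpha-\delta\}$ and
$a(\partial_CX)\le\beta\delta\nu$.
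\end{lemma}
\begin{proof}
Let $z=(\nu/|R|)\one_R$. By telescoping, $Lf_R=(z-P^tz)/t\le z/t$ entrywise. Let
$y=\min\{\delta,\max\{0,f_R-\alpha+\delta\}\}$. Along each edge, $y$ changes in the
same direction as $f_R$ and by no more. Hence
\[
 y^TLy\le y^TLf_R\le y^Tz/t\le\delta\nu/t .
\]
The edges of $A[C]$ weigh at most $\nu$ in total, so by Cauchy--Schwarz,
\[
 \int_0^\delta a(\partial_C\{y>\theta\})\,d\theta
 =\sum_{e=vv'}a(e)\,|y(v)-y(v')|
 \le\sqrt{\nu\cdot\delta\nu/t}\le\beta\delta^2\nu .
\]
Take $X=\{y>\theta\}$ for the best $\theta\in(0,\delta)$.
\end{proof}

\section{Guaranteeing a core}\label{sec:strength}

Call $S\subseteq C$ \emph{small} if $|S|\le\nu/2$ and $a(\partial_CS)\le c$. The
goal of this section is the following dichotomy, from which
Lemma~\ref{lem:decomp} follows by recursion.

\begin{lemma}[Cut or core]\label{lem:core}
Using $O(tc\ell^2)$ sweeps and multiplications by $M$, one can find either
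\begin{enumerate}
\item a set $X\subseteq C$ with $\beta\nu\le|X|\le(1-\beta)\nu$ and
 $a(\partial_CX)\le\beta\delta\nu$, or
\item a \emph{core} $K\subseteq C$ with $|K|\ge(1-\beta)\nu$ such that
 $|S\cap K|\le\tau\,a(\partial_CS)$ for every small $S$.
\end{enumerate}
\end{lemma}

\subsection{The cut case}

The first outcome arises only inside the following step, $\Amp(R,\alpha)$. It may
be called whenever $f_R\ge\alpha$ on at least $\beta\nu$ vertices. It computes the
set $X$ of Lemma~\ref{lem:sweep}, which then has $|X|\ge\beta\nu$. If
$|X|\le(1-\beta)\nu$, we have the first outcome of Lemma~\ref{lem:core}, and the
whole procedure stops.

From now on, assume that this never happens. Then $\Amp(R,\alpha)$ always returns a
set of more than $(1-\beta)\nu$ vertices on which $f_R\ge\alpha-\delta$.

\subsection{Batches of sources}

The \emph{deficit} of a nonempty set $R$ measures how unevenly its mass spreads:
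\[
 \dfc(R)=\sum_{v\in C}\max\{0,1-f_R(v)\}=\sum_{v\in C}\max\{0,f_R(v)-1\}.
\]
The two sums agree because $f_R$ has average $1$. Binary search finds a set of
low deficit at any scale, avoiding the sources that were used before.

\begin{lemma}\label{lem:batch}
Let $D\subseteq C$ with $|D|\le\beta\nu$, and let $1\le b\le\nu$. Using $O(\ell)$
sweeps and multiplications by $M$, one can find a \emph{batch}
$R\subseteq C\setminus D$ with $b/3\le|R|\le b$ and $\dfc(R)\le4\beta\nu$.
\end{lemma}
\begin{proof}
Start with $R=C\setminus D$. Then $f_R\ge M\one_R=\one_C-M\one_D$, and the entries
of $M\one_D$ sum to at most $\beta\nu$. So $f_R\ge1-2\beta$ on at least $\nu/2$
vertices, and we call $\Amp(R,1-2\beta)$.

We now know that $f_R\ge\alpha$ on more than $(1-\beta)\nu$ vertices, where
$\alpha=1-2\beta-\delta$. While $|R|>b$, split $R$ into two halves whose sizes
differ by at most one. Since $f_R$ is a convex combination of their vectors, one
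half $R'$ has $f_{R'}\ge\alpha$ on at least $(1-\beta)\nu/2\ge\beta\nu$ vertices.
Call $\Amp(R',\alpha)$, and continue with $R\gets R'$ and
$\alpha\gets\alpha-\delta$.

There are at most $\ell$ calls in all, so at the end
$\alpha\ge1-2\beta-\ell\delta=1-3\beta$. Hence
$\dfc(R)\le3\beta\nu+\beta\nu$. Finally $|R|\ge b/3$, because this holds at the
start and a halving keeps at least a third of a set larger than $b$.
\end{proof}

\subsection{The certification case}

Say that $K\subseteq C$ is \emph{$s$-strong} if $|K|\ge(1-\beta)\nu$ and
$|S\cap K|\le s$ for every small $S$. We work in phases, starting from $K=C$ and
$s=\nu/2$. A phase receives an $s$-strong set $K$ with $1/2\le s\le\nu/2$, and it
produces either a core or an $(s/2)$-strong set. Put
\[
 b=\frac{\nu}{2s}\qquad\text{and}\qquad\rho=\min\Bigl\{\beta,\frac{54tc}{s}\Bigr\}.
\]
The phase has three steps.
\begin{enumerate}
\item Start with $D=\emptyset$. While $|D|\le\rho\nu$, find a batch by
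 Lemma~\ref{lem:batch} and add it to $D$.
\item For each batch $R$, let $Y_R=(C\setminus K)\cup\{f_R>3/2\}$, and
 \emph{reject} every $v\in R$ with $(M\one_{Y_R})(v)>1/8$. Let $D^*\subseteq D$ be
 the set of sources that are not rejected.
\item Let $K'$ be the set returned by $\Amp(D^*,1/2)$.
\end{enumerate}
The batches are disjoint, and there are at most $1+3\rho\nu/b\le1+324tc$ of them.
The first claim below shows that the call in the last step is allowed. The second
shows that few surviving sources lie in a small set.

\begin{claim}\label{clm:many}
$|D^*|\ge(1-104\beta)|D|$, and $f_{D^*}\ge1/2$ on at least $\nu/2$ vertices.
\end{claim}
\begin{proof}
Fix a batch $R$. Where $f_R>3/2$ we have $f_R\le3(f_R-1)$, and everywhere
$f_R\le1+\max\{0,f_R-1\}$. So
$f_R(Y_R)\le3\dfc(R)+|C\setminus K|\le13\beta\nu$. By the symmetry of $M$,
\[
 \sum_{v\in R}(M\one_{Y_R})(v)=(M\one_R)(Y_R)=\frac{|R|}{\nu}\,f_R(Y_R)
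 \le13\beta|R| .
\]
Hence at most $104\beta|R|$ sources of $R$ are rejected, which gives the first
statement.

The vector $f_D$ is a convex combination of the vectors of the batches, so
$\dfc(D)\le4\beta\nu$. Moreover
$f_{D^*}\ge f_D-(\nu/|D|)M\one_{D\setminus D^*}$, and the subtracted vector is
nonnegative with sum at most $104\beta\nu$. Thus
$\dfc(D^*)\le108\beta\nu\le\nu/4$, which gives the second statement.
\end{proof}

\begin{claim}\label{clm:few}
Every small $S$ satisfies $|D^*\cap S|\le8t\,a(\partial_CS)$.
\end{claim}
\begin{proof}
Let $v\in D^*$ belong to the batch $R$. The set $S\setminus Y_R$ lies in $S\cap K$,
so it has at most $s$ vertices. Each such vertex $v'$ satisfies
\[
 M_{vv'}\le(M\one_R)(v')=\frac{|R|}{\nu}\,f_R(v')\le\frac1{2s}\cdot\frac32 .
\]
Since $v$ was not rejected, $(M\one_S)(v)\le3/4+1/8=7/8$. On the other hand,
Lemma~\ref{lem:leak} with both sets equal to $S$ gives
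$\sum_{v\in S}\bigl(1-(M\one_S)(v)\bigr)\le t\,a(\partial_CS)$. All terms of this
sum are nonnegative, and those with $v\in D^*$ are at least $1/8$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Consider one phase. Since $|D|>\rho\nu$, Claim~\ref{clm:many} shows that on $K'$,
\[
 M\one_{D^*}=\frac{|D^*|}{\nu}\,f_{D^*}\ge(1-104\beta)\,\rho\,(1/2-\delta)
 \ge\rho/3 .
\]
For small $S$, Lemma~\ref{lem:leak} and Claim~\ref{clm:few} give
$(M\one_{D^*})(S)\le9t\,a(\partial_CS)$. Therefore
\[
 |S\cap K'|\le\frac{27t}{\rho}\,a(\partial_CS).
\]
Also $|K'|>(1-\beta)\nu$. If $\rho=\beta$, then $K'$ is a core and we stop.
Otherwise $\rho=54tc/s<\beta$. Then $s>1$ and the right-hand side is at most $s/2$,
so the next phase can start from $K'$ and $s/2$. There are at most $\ell$ phases,
each with $O(tc)$ batches.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Apply Lemma~\ref{lem:core} to $C=V(A)$. Whenever it returns a set $X$, recurse on
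$X$ and $C\setminus X$. This partitions $V(A)$ into clusters $C$, each with a core
$K_C$. Let $E'$ be the set of edges with both endpoints in the same core.

A cluster at depth $d$ has at most $(1-\beta)^dN$ vertices, so the recursion has at
most $\ell/\beta$ levels. The clusters of one level are disjoint, which gives the
running time. Each level cuts edges of weight at most $\beta\delta N$, for a total
of at most $\beta N$. At most $\beta N$ vertices lie outside the cores, and their
edges weigh at most $\beta N$. This proves the first property.

Now let $a(\partial_AS)\le c$. For each final cluster $C$, let $S_C$ be the smaller
of $C\cap S$ and $C\setminus S$. The sets $\partial_CS_C$ are disjoint subsets of
$\partial_AS$, so each $S_C$ is small in its cluster. Put
$Z=\bigcup_C(S_C\cap K_C)$. Then
\[
 |Z|\le\tau\sum_Ca(\partial_CS_C)\le\tau c=O(c\beta^{-6}\ell^3).
\]
On each core, $Z$ agrees with $S$ or with its complement. Hence $Z$ and $S$ cut the
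same edges of $E'$.
\end{proof}

\section{Packing the forests}\label{sec:packing}

\begin{proof}[Proof of Lemma~\ref{lem:packing}]
Replace each edge $e$ by $h(e)$ \emph{integral copies} of weight $1$ and, if
$u(e)>0$, one \emph{fractional copy} of weight $u(e)$. The resulting multigraph has
$\tO(m)$ edges and minimum cut $\kappa$.

For any nonnegative lengths on the copies, a minimum spanning tree $T$ satisfies
\begin{equation}\label{eq:mst}
 \operatorname{length}(T)\le\frac2\kappa
 \sum_{\text{copies }e}\operatorname{weight}(e)\operatorname{length}(e).
\end{equation}
This is the fractional form of the Nash-Williams bound~\cite{NW61}, and it has a
direct proof. Suppose that $T$ has $j\ge1$ edges longer than $\theta$. Then the
copies of length at most $\theta$ form $j+1$ components, each with boundary weight
at least $\kappa$. So the copies longer than $\theta$ weigh at least $j\kappa/2$.
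Integrating over $\theta\ge0$ gives~\eqref{eq:mst}.

Give every integral copy length $1$, and do the following for $i=1,\dots,q$. Let
$\Phi$ be one plus the total length of the integral copies. Give every fractional
copy length $\Phi/(10u(E))$ and compute a minimum spanning tree. Let $F_i$ consist
of the edges of $G$ that have an integral copy in this tree, and multiply the
lengths of these copies by $1.1$.

By~\eqref{eq:mst} the tree has length at most $2.2\,\Phi/\kappa$. It therefore
contains at most $22\,u(E)/\kappa$ fractional copies, which proves the first
property. It also follows that each step multiplies $\Phi$ by at most
$1+0.22/\kappa$. Initially
$\ln\Phi\le\ln(5\Lambda m+1)\le q/(300\Lambda)\le0.01\,q/\kappa$, so at the end
$\ln\Phi\le0.23\,q/\kappa$. An integral copy that was used $j$ times has length
$1.1^j\le\Phi$. Hence $j\le0.23\,q/(\kappa\ln1.1)\le2.5\,q/\kappa$. Summing over
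the $h(\partial S)$ integral copies in a cut proves the second property.
\end{proof}

\section{Rounding the weights}\label{sec:rounding}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
Let $\theta=\sqrt{\ln(4J)/\mu}\le1$. We fix the coordinates of $x$ one at a time
and track
\[
 \Psi=\sum_{Q\in\mathcal Q}\ \sum_{\zeta\in\{-1,1\}}\
 \prod_{\text{fixed }e\in Q}\exp\bigl(\zeta\theta(x(e)-p(e))-\theta^2p(e)\bigr),
\]
which starts at no more than $2J$. Suppose that the next coordinate $x(e)$ were set
to $1$ with probability $p(e)$ and to $0$ otherwise. Since $\exp(y)\le1+y+y^2$ for
$|y|\le1$, each new factor would have expectation at most
$(1+\theta^2p(e))\exp(-\theta^2p(e))\le1$. So one of the two values does not
increase $\Psi$, and when $p(e)=0$ we take the value $0$.

Comparing the two values involves only the sets that contain $e$. We make the
comparison up to an additive error of $1/m$, so that $\Psi\le2J+1\le4J$ throughout.
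At the end each term of $\Psi$ is at most $4J$. Taking logarithms gives
$\theta\,|x(Q)-p(Q)|\le\theta^2\mu+\ln4J=2\ln4J$, as required.
\end{proof}

\appendix
\section{Details on the sizes of numbers}\label{app:numbers}

\paragraph{Input weights.}
The weights $w$ are used only for the maximum spanning tree and the guesses, in
Step~\ref{step:scale}, and when cuts are found and compared at the end.
Step~\ref{step:scale} is a binary search for the largest integer $j\le4\Lambda m$
with $j\tilde\lambda\le m\Lambda w(e)$. So the algorithm performs $\tO(m)$
additions, subtractions, comparisons and multiplications by $O(\log m)$-bit integers
on these weights, whatever their range. For polynomially bounded integer weights
this is $\tO(m)$ time on a word RAM. For integer weights of any larger total $W$,
it costs a further factor of $O(\log W)$, as in~\cite{HLRW24}.

\paragraph{Exact computations.}
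Every $u(e)$ is a multiple of $1/(2^rm)$, and $2^r=m^{O(1)}$. The entries of $P$
thus have a common denominator of $O(\log m)$ bits, and those of $M\one_R$ and
$f_R$ have a common denominator of $O(t\log m)$ bits. The lengths in
Section~\ref{sec:packing} are rationals with $O(q+\log m)$ bits. All of these
numbers are handled exactly, at polylogarithmic cost per operation.

\paragraph{Exponentials.}
In Section~\ref{sec:rounding} we store, exactly, the sums of $x$ and of $p$ over
the fixed elements of each $Q$. A term of $\Psi$ is a function of these two sums,
and it is $O(J)$ under either choice for the next coordinate. Evaluating it to
additive error $1/(8mJ)$ therefore needs $O(\log(mJ))$ bits of precision and
polylogarithmic time. Each of the two compared sums has at most $2J$ terms, so the
comparison errs by less than $1/m$.

\end{document}
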